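\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Groupoids and Haar systems for arbitrary semigroup actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the semi-direct product groupoid of an action of a closed subsemigroup of a locally compact group on a locally compact space has a Haar system. Renault and Sundar solved this problem for injective actions of Ore semigroups with dense interior on compact spaces. We remove all four assumptions. The groupoid then need not be locally compact, and we show that a Haar system forces it to be. For an Ore semigroup with non-empty interior, a Haar system exists exactly when the action is locally injective and open after a delay. This applies to suspension semiflows and to Wieler's maps.
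\end{abstract}

\noindent {\bf AMS Classification No. :} Primary 22A22; Secondary 28C10, 54H20, 46L55.\\
{\bf Keywords.} Haar systems, Semigroup actions, Groupoids, Semiflows.

\section{Introduction}

The semi-direct product groupoid is the usual way to pass from an irreversible dynamical system to a $C^*$-algebra. When a subsemigroup $P$ of a group $G=PP^{-1}$ acts on the right on a space $X$, it is given by
\[
X\rtimes P=\{(x,ab^{-1},y):\ a,b\in P,\ xa=yb\}.
\]
To form a convolution algebra one needs a locally compact topology and a Haar system. These have been obtained in two situations. In the first, $P$ is discrete and acts by local homeomorphisms, so that the groupoid is \'etale. This case goes back to \cite{Re,Dea}, and was extended to Ore semigroups in \cite{ER} and to directed partial actions in \cite{RW}. Thomsen \cite{Th} studied a single locally injective map, whose groupoid is locally compact but has a Haar system only if the map is open. The second situation comes from Wiener-Hopf operators \cite{MR,Ni,HN}. Here $P$ may be continuous, but the action is injective. Its basic result is Theorem 4.3 of Renault and Sundar \cite{RS}. Suppose that $P$ is closed in the locally compact group $G=PP^{-1}$, that $\Int(P)$ is dense in $P$, that $X$ is compact and that the action is injective. Then $X\rtimes P$ has a Haar system if and only if the action map $X\times \Int(P)\to X$ is open, and in that case the Haar measure of $G$ restricts to one. Neither situation includes a semiflow in which two orbits merge.

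We give a necessary and sufficient condition which requires none of these four assumptions. We endow $X\rtimes P$ with its natural inductive limit topology, which is the customary one in both situations above. Without injectivity, this topology need not be locally compact, and openness of the action map is neither necessary nor sufficient for a Haar system to exist. The correct criterion is easiest to state when $X$ is compact, $G=PP^{-1}$ and $\Int(P)\neq\emptyset$. Then $X\rtimes P$ has a Haar system if and only if there is an element $d\in P$, which we call a delay, with the following two properties.
\begin{enumerate}
\item[(a)] For each $a\in P$, any two sufficiently close points $x,y$ with $xa=ya$ satisfy $xd=yd$.
\item[(b)] For all open sets $U\subset X$ and $V\subset \Int(P)$, the set $\{y\in X: yd\in UVd\}$ is a neighbourhood of $UV$.
\end{enumerate}
For an injective action, (a) is automatic and (b) is the condition of \cite{RS}. Our main result, Theorem \ref{main}, also covers locally compact $X$, partial actions and arbitrary closed semigroups $P$. In that generality the delay is replaced by a bound on zigzags. Local compactness of the groupoid is not assumed: as in Weil's converse to the theorem of Haar \cite{We}, it follows from the existence of the invariant measures. The density of $\Int(P)$ is irrelevant for existence. It is exactly what is needed to obtain, for every action that has a Haar system, one which is absolutely continuous over $G$.

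Two other lines of work are close to ours. Williams \cite{Wi} asked whether a second countable locally compact groupoid with open range map has a Haar system, and Deitmar \cite{Dei} conjectured that it does. We use no general statement of this kind. For our groupoids, this step reduces by a short argument to the proper principal case, due to Blanchard \cite{Bl} and Williams \cite{Wi}. Such a statement would in any case not tell us which actions give a locally compact groupoid, or an open range map. Secondly, for $P=\mathbb N$, conditions (a) and (b) are qualitative forms of the two metric axioms by which Wieler \cite{Wie} describes Smale spaces with totally disconnected stable sets. The $C^*$-algebras of these Smale spaces are studied in \cite{DY,DEGY} by passing to a local homeomorphism of a non-Hausdorff space. Our theorem gives a Haar system on the groupoid of the original map, and shows that conditions of Wieler's type are also necessary.

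The sections are arranged as follows.

Section 2 constructs the topological groupoid of an arbitrary action.

Section 3 characterizes the actions whose groupoid is locally compact with open range map, and proves the converse theorem of Weil's type.

Section 4 constructs the Haar systems and contains the main theorem.

Section 5 gives an explicit Haar system for locally injective actions, and treats the order compactification of a semigroup whose interior is not dense.

Section 6 discusses other topologies on the groupoid and gives examples.

Throughout, $G$ is a second countable locally compact Hausdorff group with left Haar measure $\mu$, $P$ is a closed subsemigroup of $G$ containing the identity $e$, and $X$ is a second countable locally compact Hausdorff space. Sequences need only be defined for large values of the index.

\section{Semigroup actions and groupoids}

\begin{dfn}\rm
A \emph{partial action} of $P$ on $X$ is a continuous map $D\ni(x,a)\mapsto xa\in X$, defined on an open subset $D$ of $X\times P$ containing $X\times\{e\}$, such that $xe=x$ and $(xa)b=x(ab)$ whenever the left side is defined. It is \emph{global} if $D=X\times P$. It is an \emph{Ore action} if it is global, $G=PP^{-1}$ and $\Int(P)\neq\emptyset$.
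\end{dfn}

Fix a partial action. Let $\cT=X\times G\times X$, with the product topology and the groupoid operations
\[
(x,g,y)(y,h,z)=(x,gh,z),\qquad (x,g,y)^{-1}=(y,g^{-1},x).
\]
Write $r$, $c$ and $s$ for the three projections. We identify $x\in X$ with $(x,e,x)$, and $(x,a)\in D$ with $(x,a,xa)$. The \emph{semi-direct product} $\cG=X\rtimes P$ is the subgroupoid of $\cT$ generated by $D$. Thus an element of $\cG$ is a product of elements of $D\cup D^{-1}$, that is, it is given by a zigzag of forward and backward moves. We put
\[
\cG^x=\cG\cap r^{-1}(x),\qquad Q_x=c(\cG^x),\qquad R=\cG\cap c^{-1}(e).
\]
For a global action we abbreviate $\gamma\,(s(\gamma),a)$ to $\gamma a$.

Choose compact sets $K_n$ with union $D$, each contained in the interior of the next relative to $D$. Let $B_n$ be the set of products of at most $n$ elements of $K_n\cup K_n^{-1}$. These sets are compact in $\cT$ and increase to $\cG$. A subset of $\cG$ is \emph{bounded} if it lies in some $B_n$. This notion does not depend on the choice of the $K_n$, and it is stable under finite unions, products and inverses. We declare $O\subset\cG$ to be open if $O\cap B_n$ is open in $B_n$ for every $n$.

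\begin{lmma}\label{topology}
With this topology, the following hold.
\begin{enumerate}
\item[(1)] $\cG$ is a normal Hausdorff topological groupoid with unit space $X$, and the inclusions $D\to\cG\to\cT$ are continuous.
\item[(2)] The compact sets are the closed bounded sets. A sequence converges in $\cG$ if and only if it is bounded and converges in $\cT$.
\item[(3)] A set $O$ is open if every sequence converging to a point of $O$ eventually lies in $O$.
\item[(4)] If $\cG$ is locally compact, then it is second countable, hence metrizable.
\end{enumerate}
\end{lmma}
\textit{Proof.} We use the standard facts about the inductive limit of an increasing sequence of compact Hausdorff spaces $B_n$ \cite{FT}. It is normal and Hausdorff, it induces the given topology on each $B_n$, each compact subset lies in some $B_n$, and its square is the inductive limit of the $B_n\times B_n$. This gives (2). The set of composable pairs is closed in $\cG\times\cG$, and the product maps its intersection with $B_n\times B_n$ continuously into $B_{2n}$. Inversion is a homeomorphism of each $B_n$. Every point of $D$ is interior to some $K_n$. This gives (1). Assertion (3) holds because each $B_n$ is metrizable. In (4), the interiors of the $B_n$ form a countable open cover by second countable spaces. \hfill $\Box$

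\medskip
For an Ore action we recover the formula of the introduction. For $d\in P$, let
\[
\cG_d=\{(x,g,y)\in\cT:\ gd\in P,\ x(gd)=yd\}.
\]
Note that $\cG_d\subset\cG_{dd'}$ for $d'\in P$.

\begin{lmma}\label{ore}
For an Ore action, $\cG=\bigcup_{d\in P}\cG_d=\{(x,ab^{-1},y):a,b\in P,\ xa=yb\}$. A subset of $\cG$ is bounded if and only if it is relatively compact in $\cT$ and contained in some $\cG_d$.
\end{lmma}
\textit{Proof.} An element of $\cG_d$ can be written $(x,g,y)=(x,gd)(y,d)^{-1}$. Hence $\cG_d\subset\cG$, and the subsets of $\cG_d$ which are relatively compact in $\cT$ are bounded.

Since $G=PP^{-1}$, any two elements of $P$ have a common right multiple. Also $P\Int(P)$ and $\Int(P)P$ lie in $\Int(P)$. So the open sets $\Int(P)d^{-1}$, $d\in P$, form a directed cover of $G$. Given $n$, we can therefore choose $d\in P$ with $c(B_n)d\subset P$. Let $\gamma=\gamma_1\cdots\gamma_m$, where $m\le n$ and $\gamma_j=(x_{j-1},g_j,x_j)\in K_n\cup K_n^{-1}$. Put $h_j=g_{j+1}\cdots g_md\in P$, so that $h_{j-1}=g_jh_j$ and $h_m=d$. Either $g_j\in P$ and $x_j=x_{j-1}g_j$, or $g_j^{-1}\in P$ and $x_{j-1}=x_jg_j^{-1}$. In both cases $x_{j-1}h_{j-1}=x_jh_j$. Hence $x_0h_0=x_md$, which says that $\gamma\in\cG_d$. Thus $B_n\subset\cG_d$, and the lemma follows. \hfill $\Box$

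\begin{rmrk}\label{compare}\rm
Consider any groupoid topology on $\cG$ for which the inclusions $D\to\cG\to\cT$ are continuous. The sets $B_n$ are compact for it, so it induces on them the topology of $\cT$. It is therefore coarser than ours, and it equals ours as soon as each point has a bounded neighbourhood. This is the case for the topologies of \cite{Dea,ER,RW,Th}. For an injective Ore action, cancellation shows that $(x,g,y)\in\cG$ lies in $\cG_d$ whenever $gd\in P$. If $X$ is compact, it follows that $(r,c):\cG\to X\times G$ is a proper continuous injection. So $\cG$ is then the topological groupoid of \cite[Section 3]{RS}.
\end{rmrk}

Since $\cG$ may fail to be locally compact, we state the definition of a Haar system without using compact supports.

\begin{dfn}\rm
A \emph{Haar system} on $\cG$ is a family $(\lambda^x)_{x\in X}$ of positive Borel measures on $\cG$ with the following properties.
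\begin{enumerate}
\item[(H1)] $\lambda^x$ is concentrated on $\cG^x$, and is positive on every open set which meets $\cG^x$.
\item[(H2)] Left multiplication by $\gamma\in\cG$ carries $\lambda^{s(\gamma)}$ to $\lambda^{r(\gamma)}$.
\item[(H3)] Each point of $\cG$ has an open neighbourhood $O$ such that $x\mapsto\lambda^x(f)$ is finite and continuous for every bounded continuous function $f$ vanishing outside $O$.
\end{enumerate}
\end{dfn}

When $\cG$ is locally compact, a partition of unity shows that this is the usual definition, in which (H3) is stated for $f\in C_c(\cG)$.

\section{Local compactness}

Consider the following conditions on a partial action.
\begin{enumerate}
\item[(B1)] For each compact $N\subset X$ there is a bounded set $B$ such that every sequence in $\cG$ converging to a unit in $N$ eventually lies in $B$.
\item[(B2)] If $(x,a)\in D$ and $y_k\to xa$, there is a bounded sequence $(x_k,g_k,y_k)$ in $\cG$ with $x_k\to x$ and $g_k\to a$.
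\end{enumerate}
Condition (B1) says that a zigzag of any given size can be replaced by one of a fixed size, provided that it is close enough to closing up.

\begin{ppsn}\label{lc}
The groupoid $\cG$ is locally compact with open range map if and only if (B1) and (B2) hold.
\end{ppsn}
\textit{Proof.} Suppose that $\cG$ is locally compact and $r$ is open. A compact neighbourhood of $N$ in $\cG$ gives (B1). The map $s$ is an open map between metrizable spaces, so convergent sequences can be lifted through it. This gives (B2).

Now assume (B1) and (B2). Call $\gamma\in\cG$ \emph{liftable} if for every sequence $x_k\to r(\gamma)$ there are $\gamma_k\to\gamma$ with $r(\gamma_k)=x_k$. An element $(x,a)$ of $D$ is liftable, since we can take $\gamma_k=(x_k,a)$. Condition (B2) says that the elements of $D^{-1}$ are liftable. A product $\alpha\beta$ of liftable elements is liftable: first lift $x_k$ to $\alpha_k\to\alpha$, then lift $s(\alpha_k)$ to $\beta_k\to\beta$. So every element is liftable, and $r$ is open.

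Say that $B$ \emph{absorbs} $C$ if every sequence converging to a point of $C$ eventually lies in $B$. We claim that each $B_n$ is absorbed by a bounded set. By (B1), some bounded set $B$ absorbs $s(K_n)$. Let $\gamma_k\to(x,a)\in K_n$. For large $k$, the element $\delta_k=(r(\gamma_k),a)$ lies in $K_{n+1}$, and $\delta_k^{-1}\gamma_k$ converges to the unit $xa\in s(K_n)$. Hence $K_{n+1}B$ absorbs $K_n$, and its inverse absorbs $K_n^{-1}$. Next suppose that $B$ absorbs $C$ and $B'$ absorbs $C'$. If $\gamma_k\to\alpha\beta$ with $\alpha\in C$ and $\beta\in C'$, lift $r(\gamma_k)$ to $\alpha_k\to\alpha$. Then $\alpha_k^{-1}\gamma_k\to\beta$, so $\gamma_k\in BB'$ eventually. Thus $BB'$ absorbs $CC'$, and the claim follows.

Given $n$, choose $n\le m\le l$ such that $B_m$ absorbs $B_n$ and $B_l$ absorbs $B_m$. Let $W$ be the interior of $B_m$ relative to $B_l$. Since $B_l$ is metrizable, $B_n\subset W$. A sequence converging to a point of $W$ eventually lies in $B_l$, and hence eventually lies in $W$. By Lemma \ref{topology}(3), $W$ is open in $\cG$. So $B_m$ is a compact neighbourhood of $B_n$. \hfill $\Box$

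\medskip
For global actions, both conditions can be tested in the kernel $R$.

\begin{ppsn}\label{kernel}
Suppose that the action is global and $\Int(P)\neq\emptyset$. Then (B1) and (B2) are equivalent, respectively, to the following conditions.
\begin{enumerate}
\item[(R1)] Condition (B1) holds for sequences in $R$.
\item[(R2)] If $x\in X$, $a\in\Int(P)$ and $y_k\to xa$, there are $x_k\to x$ and $a_k\to a$ such that $(x_ka_k,e,y_k)$ is a bounded sequence in $R$.
\end{enumerate}
\end{ppsn}
\textit{Proof.} Fix $b\in\Int(P)$. Clearly (B1) implies (R1). Assume (R1) and let $N$ be compact. Put $K=N'\times V$, where $N'$ is a compact neighbourhood of $N$ and $V\subset P$ is a compact neighbourhood of $b$ in $G$. Let $B$ be given by (R1) for the compact set $Nb$. Suppose that $\gamma_k=(x_k,g_k,y_k)$ converges to a unit $x\in N$. For large $k$, the elements $(x_k,g_kb)$ and $(y_k,b)$ lie in $K$. Moreover
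\[
(x_k,g_kb)^{-1}\,\gamma_k\,(y_k,b)
\]
lies in $R$ and converges to $xb$. Hence $\gamma_k\in KBK^{-1}$ eventually. This proves (B1).

For $g_k\in P$ we have $(x_k,g_k,y_k)=(x_k,g_k)(x_kg_k,e,y_k)$. So for $a\in\Int(P)$, conditions (B2) and (R2) at $(x,a)$ are the same. Finally, for any $a,b\in P$, condition (B2) at $(x,ab)$ implies (B2) at $(x,a)$. Indeed, if $y_k\to xa$, choose $\gamma_k\to(x,ab)$ with $s(\gamma_k)=y_kb$. Then $\gamma_k(y_k,b)^{-1}$ has source $y_k$ and converges to $(x,a)$. Since $ab\in\Int(P)$ for $b\in\Int(P)$, (R2) implies (B2). \hfill $\Box$

\medskip
For Ore actions the zigzags can be eliminated altogether.

\begin{dfn}\rm
An element $d\in P$ is a \emph{delay} at $x\in X$ if, for every $a\in P$, there is a neighbourhood $U$ of $x$ such that $y,z\in U$ and $ya=za$ imply $yd=zd$.
\end{dfn}

We consider the following conditions on an Ore action.
\begin{enumerate}
\item[(D1)] For each compact $N\subset X$, some $d\in P$ is a delay at every point of $N$.
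\item[(D2)] For each $x\in X$ and $a\in\Int(P)$ there is $d\in P$ such that $\{y:yd\in UVd\}$ is a neighbourhood of $xa$, for all neighbourhoods $U$ of $x$ and $V\subset P$ of $a$.
\end{enumerate}

\begin{ppsn}\label{delay}
For an Ore action, (B1) is equivalent to (D1), and (D2) implies (B2). Conversely, if (B2) holds, then the requirement of (D2) at $(x,a)$ is met by any delay $d$ at $xa$.
\end{ppsn}
\textit{Proof.} Let $y_k\to x$ and $z_k\to x$. By Lemmas \ref{topology} and \ref{ore}, $(y_k,e,z_k)$ is a sequence in $R$ converging to $x$ if and only if there is $a\in P$ with $y_ka=z_ka$ for all $k$. Therefore $d$ is a delay at $x$ if and only if every sequence in $R$ converging to $x$ eventually lies in $\cG_d$. Every bounded set lies in some $\cG_d$, so (R1) implies (D1). Conversely, (D1) gives (R1) with $B=\cG_d\cap(N'\times\{e\}\times N')$, where $N'$ is a compact neighbourhood of $N$.

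Suppose that (D2) holds at $(x,a)$, and let $y_k\to xa$. Letting $U$ and $V$ run through countable neighbourhood bases, we find $x_k\to x$ and $a_k\to a$ with $x_ka_kd=y_kd$. The sequence $(x_ka_k,e,y_k)$ lies in $\cG_d$ and converges in $\cT$, so it is bounded. This is (R2) at $(x,a)$.

Conversely, assume (R2), let $d$ be a delay at $xa$, and let $y_k\to xa$. The sequence given by (R2) converges to $xa$ in $R$, so $x_ka_kd=y_kd$ eventually. Hence $y_kd\in UVd$ eventually, for any neighbourhoods $U$ and $V$. Now apply Proposition \ref{kernel}. \hfill $\Box$

\begin{rmrk}\label{generators}\rm
Condition (B2) at $(x,a)$ and at $(xa,b)$ implies (B2) at $(x,ab)$, and (B2) at $(x,ab)$ implies (B2) at $(x,a)$. So for $P=\mathbb N$, condition (B2) follows once (D2) is checked for a single $a\ge1$ and all $x$.
\end{rmrk}

We now show that a Haar system forces local compactness. The next lemma is the known Prokhorov property of inductive limits of compact spaces (see \cite[Section 8.10]{Bo}). We give the short proof.

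\begin{lmma}\label{tight}
Let $N\subset X$ be compact. Let $(\nu^x)_{x\in N}$ be finite Borel measures on $\cG$ such that $x\mapsto\nu^x(h)$ is continuous for every bounded continuous $h$. Then for each $\epsilon>0$ there is $n$ with $\nu^x(\cG\setminus B_n)\le\epsilon$ for all $x\in N$.
\end{lmma}
\textit{Proof.} Suppose not. Finite Borel measures on the compact metrizable spaces $B_n$ are regular. So for each $j$ there are $x_j\in N$ and a compact set $C_j\subset\cG\setminus B_j$ with $\nu^{x_j}(C_j)>\epsilon$. Let $x$ be a cluster point of $(x_j)$, and choose $i$ with $\nu^x(\cG\setminus B_i)<\epsilon$. The set $C=\bigcup_{j\ge i}C_j$ is disjoint from $B_i$. It is closed, because each $B_n$ meets only finitely many $C_j$. By normality there is a continuous $h:\cG\to[0,1]$ equal to $0$ on $B_i$ and to $1$ on $C$. Then $\nu^x(h)<\epsilon<\nu^{x_j}(h)$ for all $j\ge i$, a contradiction. \hfill $\Box$

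\begin{thm}\label{weil}
If $\cG$ has a Haar system, then $\cG$ is locally compact and its range map is open.
\end{thm}
\textit{Proof.} We adapt the translation argument of Steinhaus and Weil. Call a continuous $f:\cG\to[0,1]$ a test function if it vanishes outside one of the sets $O$ of (H3). By normality, for each neighbourhood of a point $\gamma$ there is a test function which equals $1$ at $\gamma$ and vanishes outside that neighbourhood. For a test function $f$, the set $r(\{f>0\})=\{x:\lambda^x(f)>0\}$ is open. Hence $r$ is open. Note also that Lemma \ref{tight} applies to the measures $f\lambda^x$.

Fix $\gamma_0\in\cG$ and a test function $f$ with $f(\gamma_0)=1$. There are open neighbourhoods $V$ of $\gamma_0$ and $W$ of $s(\gamma_0)$ in $\cG$ such that $f(\gamma\eta)\ge1/2$ for all composable $\gamma\in V$ and $\eta\in W$. Let $h$ be a test function which vanishes outside $W$ and equals $1$ at $s(\gamma_0)$. There are $\delta>0$ and a compact neighbourhood $N'$ of $s(\gamma_0)$ in $X$ such that $\lambda^y(h)\ge2\delta$ for $y\in N'$. Let $N$ be a compact neighbourhood of $r(\gamma_0)$ in $X$. By Lemma \ref{tight}, applied to $h\lambda^y$ and to $f\lambda^x$, there are $n$ and $m$ with
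\[
\lambda^y(B_n\cap W)\ge\delta\quad(y\in N'),\qquad \int_{\cG\setminus B_m}f\,d\lambda^x\le\delta/4\quad(x\in N).
\]
Let $\gamma$ belong to the neighbourhood $V\cap r^{-1}(N)\cap s^{-1}(N')$ of $\gamma_0$. By invariance,
\[
\int_{\gamma B_n}f\,d\lambda^{r(\gamma)}=\int_{B_n}f(\gamma\eta)\,d\lambda^{s(\gamma)}(\eta)\ge\delta/2 .
\]
So $\gamma B_n$ meets $B_m$, that is, $\gamma\in B_mB_n^{-1}$. Thus the compact set $B_mB_n^{-1}$ is a neighbourhood of $\gamma_0$. \hfill $\Box$

\section{Existence of Haar systems}

We use the following result \cite[Proposition 3.1]{Wi}, which rests on \cite[Proposition 3.9]{Bl}. A second countable locally compact Hausdorff groupoid $H$ with open range map has a Haar system if $(r,s):H\to H^{(0)}\times H^{(0)}$ is injective and proper. We first remove the properness assumption.

\begin{lmma}\label{principal}
Let $\cS$ be a second countable locally compact Hausdorff groupoid with trivial isotropy and open range map. Then $\cS$ has a Haar system.
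\end{lmma}
\textit{Proof.} Let $Z$ be the unit space and let $z\in Z$. Choose an open, symmetric, relatively compact neighbourhood $W$ of $z$ in $\cS$. The set $C=(\overline W\cup\overline W\,\overline W)\setminus W$ is compact and does not contain $z$. Since the isotropy is trivial, $(z,z)\notin(r,s)(C)$. So there is an open neighbourhood $U\subset Z\cap W$ of $z$ in $Z$ such that $U\times U$ is disjoint from $(r,s)(C)$. Then
\[
H:=W\cap r^{-1}(U)\cap s^{-1}(U)=\overline W\cap r^{-1}(U)\cap s^{-1}(U)
\]
is an open subgroupoid with unit space $U$. The second description shows that $(r,s):H\to U\times U$ is proper. Hence $H$ has a Haar system $(\kappa^u)_{u\in U}$.

For $x\in Z$, the set $\cS^x\cap s^{-1}(U)$ is a disjoint union of relatively open cosets $\gamma H$. Let $\sigma_U^x$ be the measure on this set which equals $\gamma\kappa^{s(\gamma)}$ on $\gamma H$. It is well defined because $\kappa$ is invariant. It has full support, and the family $(\sigma^x_U)$ is invariant under $\cS$.

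We claim that $x\mapsto\sigma^x_U(F)$ is continuous for $F\in C_c(s^{-1}(U))$. By a partition of unity, we may assume that $\supp F$ lies in an open set $O\subset s^{-1}(U)$ with $O^{-1}O\subset H$. Then each $O\cap\cS^x$ lies in a single coset, so
\[
\sigma_U^{r(\gamma)}(F)=\int F(\gamma\eta)\,d\kappa^{s(\gamma)}(\eta)\qquad(\gamma\in O).
\]
For $\gamma$ in a compact set $L\subset O$, the integrand is jointly continuous and vanishes unless $\eta$ lies in the compact subset $L^{-1}\supp F$ of $H$. So the right side is continuous in $\gamma$. Since $r$ is open, $x\mapsto\sigma_U^x(F)$ is continuous on the open set $r(O)$. It vanishes outside the compact subset $r(\supp F)$ of $r(O)$. This proves the claim.

Finally, take a locally finite partition of unity $(\phi_i)$ on $Z$, with each $\supp\phi_i$ a compact subset of such a set $U_i$. Then $\sigma^x(F)=\sum_i\sigma^x_{U_i}\big((\phi_i\circ s)F\big)$ is a Haar system. \hfill $\Box$

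\begin{ppsn}\label{existence}
If $\cG$ is locally compact and its range map is open, then $\cG$ has a Haar system.
\end{ppsn}
\textit{Proof.} We pass to the skew product and average with a cut-off function, as in \cite[Section 2]{Wi}. Let $\cS=\cG\times G$, with unit space $X\times G$. The arrow $(\gamma,g)$ has range $(r(\gamma),g)$ and source $(s(\gamma),gc(\gamma))$, and the product is $(\gamma,g)(\eta,gc(\gamma))=(\gamma\eta,g)$. An element of $\cG$ of the form $(x,e,x)$ is a unit, so $\cS$ has trivial isotropy. By Lemma \ref{principal}, it has a Haar system $\sigma$. Regard $\sigma^{(x,g)}$ as a measure on $\cG^x$. Invariance then reads
\[
\eta\,\sigma^{(s(\eta),\,gc(\eta))}=\sigma^{(r(\eta),\,g)}\qquad(\eta\in\cG,\ g\in G).
\]
Let $\rho$ be a right Haar measure on $G$, and choose $\psi\in C_c(G)$ with $\psi\ge0$ and $\psi(e)>0$. For $F\in C_c(\cG)$, put
\[
\lambda^x(F)=\int_G\int_{\cG^x}F(\gamma)\,\psi(gc(\gamma))\,d\sigma^{(x,g)}(\gamma)\,d\rho(g).
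\]
The integrand belongs to $C_c(\cS)$, so the inner integral belongs to $C_c(X\times G)$. Hence $\lambda^x(F)$ is continuous in $x$. If $F\ge0$ and $F(\gamma)>0$ for some $\gamma\in\cG^x$, the inner integral is positive at $g=c(\gamma)^{-1}$. So $\lambda^x$ has support $\cG^x$. Lastly,
\begin{align*}
\lambda^{r(\eta)}(F)&=\int_G\int F(\eta\gamma)\,\psi(gc(\eta)c(\gamma))\,d\sigma^{(s(\eta),\,gc(\eta))}(\gamma)\,d\rho(g)\\
&=\int F(\eta\gamma)\,d\lambda^{s(\eta)}(\gamma),
\end{align*}
by the right invariance of $\rho$. \hfill $\Box$

\medskip
To compare Haar systems with $\mu$, we need a local form of a lemma of Hilgert and Neeb \cite[Lemma II.12]{HN}; see also \cite[Lemma 4.1]{RS}. The argument is theirs.

\begin{lmma}\label{null}
Suppose that $\Int(P)$ is dense in $P$. Let $E\subset G$ be a Borel set which is disjoint from $E(V\cap\Int(P))$ for some neighbourhood $V$ of $e$. Then $\mu(E)=0$.
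\end{lmma}
\textit{Proof.} We may assume that $E$ is compact. Let $V'$ be a relatively compact open neighbourhood of $e$ with $V'V'^{-1}\subset V$. Put $t_1=e$, and choose inductively $p_n\in\Int(P)$ so close to $e$ that $t_{n+1}=p_n^{-1}t_n\in V'$. For $n<m$ we have $t_nt_m^{-1}=p_n\cdots p_{m-1}\in V\cap\Int(P)$. So the sets $Et_n$ are pairwise disjoint. They have the same right Haar measure and lie in the compact set $E\overline{V'}$. Hence they are null. \hfill $\Box$

\begin{ppsn}\label{ac}
Suppose that the action is global, that $\Int(P)$ is dense in $P$, and that $\cG$ has a Haar system. Then $\cG$ has a Haar system $\lambda$ such that, for every $x$, the measure $c_*\lambda^x$ has the same null sets as $\mu|_{Q_x}$.
\end{ppsn}
\textit{Proof.} By Theorem \ref{weil}, $\cG$ is locally compact. Let $\sigma$ be a Haar system. Choose non-negative $\phi_n\in C_c(X)$ and $f_n\in C_c(\Int(P))$ such that the sets $\{\phi_n>0\}\times\{f_n>0\}$ cover $X\times\Int(P)$. For $F\in C_c(\cG)$, put
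\[
\lambda_n^x(F)=\int\Big(\phi_n(s(\gamma))\int F(\gamma a)f_n(a)\,d\mu(a)\Big)d\sigma^x(\gamma).
\]
The expression in brackets is continuous in $\gamma$, and is supported in the compact set $(\supp F)(\supp\phi_n\times\supp f_n)^{-1}$. So $x\mapsto\lambda^x_n(F)$ is continuous with compact support. The family $\lambda_n$ is invariant because $\sigma$ is. Choose $\epsilon_n>0$ with $\epsilon_n\lambda^x_n(B_n)\le2^{-n}$ for all $x$. Then $\lambda^x=\sum_n\epsilon_n\lambda^x_n$ is a continuous invariant family. If $F\ge0$ and $F(\gamma)>0$, then $F(\gamma a)>0$ for some $a\in\Int(P)$ near $e$. Hence $\lambda_n^{r(\gamma)}(F)>0$ for some $n$, and $\lambda$ is a Haar system.

Let $A\subset G$ be a Borel set. The function $u_n(g)=\int_Af_n(g^{-1}h)\,d\mu(h)$ is continuous, and
\[
\lambda^x_n(c^{-1}(A))=\int\phi_n(s(\gamma))\,u_n(c(\gamma))\,d\sigma^x(\gamma).
\]
Since $\sigma^x$ has full support, $\lambda^x(c^{-1}(A))=0$ if and only if all these integrands vanish on $\cG^x$. This happens if and only if $\mu(A\cap g\Int(P))=0$ for all $g\in Q_x$. By second countability, that is equivalent to $\mu(A\cap Q_x\Int(P))=0$. The set $Q_x$ is $\sigma$-compact and contains the open set $Q_x\Int(P)$. By Lemma \ref{null}, their difference is null. \hfill $\Box$

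\medskip
We come to the main result.

\begin{thm}\label{main}
For any partial action of $P$ on $X$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] The groupoid $\cG=X\rtimes P$ has a Haar system.
\item[(2)] The groupoid $\cG$ is locally compact and its range map is open.
\item[(3)] Conditions (B1) and (B2) hold.
\end{enumerate}
For an Ore action, they are also equivalent to:
\begin{enumerate}
\item[(4)] Conditions (D1) and (D2) hold.
\end{enumerate}
If the action is global and $\Int(P)$ is dense in $P$, they are also equivalent to:
\begin{enumerate}
\item[(5)] There is a Haar system $\lambda$ such that $c_*\lambda^x$ has the same null sets as $\mu|_{Q_x}$ for every $x\in X$.
\end{enumerate}
\end{thm}
\textit{Proof.} Theorem \ref{weil} and Proposition \ref{existence} give $(1)\Leftrightarrow(2)$. Proposition \ref{lc} gives $(2)\Leftrightarrow(3)$, Proposition \ref{delay} gives $(3)\Leftrightarrow(4)$, and Proposition \ref{ac} gives $(1)\Leftrightarrow(5)$. \hfill $\Box$

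\begin{crlre}\label{compact}
Consider an Ore action on a compact metric space $X$. Then $X\rtimes P$ has a Haar system if and only if there is $d\in P$ with the following properties.
\begin{enumerate}
\item[(a)] For each $a\in P$ there is $\epsilon>0$ such that $\dist(x,y)<\epsilon$ and $xa=ya$ imply $xd=yd$.
\item[(b)] For all open sets $U\subset X$ and $V\subset\Int(P)$, the set $\{y:yd\in UVd\}$ is a neighbourhood of $UV$.
\end{enumerate}
\end{crlre}
\textit{Proof.} By compactness, (a) says that $d$ is a delay at every point. Condition (b) says that (D2) holds with this $d$ at every $(x,a)$. Apply Theorem \ref{main} and the last assertion of Proposition \ref{delay}. \hfill $\Box$

\begin{rmrk}\rm
Second countability cannot be dropped from the corollary. Let $X$ be a compact space which is not the support of any Radon measure, and let $\mathbb N$ act by the powers of a constant map. Then $1$ is a delay everywhere and (b) holds with $d=1$. But $\cG=X\times\mathbb Z\times X$ has no Haar system. This is essentially Deitmar's example \cite{Dei}.
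\end{rmrk}

\section{Locally injective actions and the order compactification}

When no delay is needed, the criterion and the explicit Haar system of \cite{RS} both survive, without compactness and without the Ore condition. The relevant hypothesis is that $X$ is open in $R$. For an Ore action, the proof of Proposition \ref{delay} shows that this means that $e$ is a delay everywhere, that is, each map $x\mapsto xa$ is locally injective. The hypothesis also holds for any action which is the restriction of an action of $G$ on a larger space, since then $R=X$.

\begin{thm}\label{explicit}
Suppose that the action is global, that $\Int(P)\ne\emptyset$ and that $X$ is open in $R$. Then $\cG$ has a Haar system if and only if the action map $X\times\Int(P)\to X$ is open. If this holds and $\Int(P)$ is dense in $P$, a Haar system is given by
\[
\lambda^x(F)=\int_G\ \sum_{\gamma\in\cG^x,\ c(\gamma)=g}F(\gamma)\ d\mu(g).
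\]
\end{thm}
\textit{Proof.} A sequence in $R$ converging to a unit eventually consists of units. So (R1) holds. Condition (R2) says that whenever $y_k\to xa$ with $a\in\Int(P)$, we can write $y_k=x_ka_k$ with $x_k\to x$ and $a_k\to a$. This is the openness of the action map. The first assertion now follows from Proposition \ref{kernel} and Theorem \ref{main}.

For the second, $\cG$ is locally compact and $r$ is open. Each point of $\cG$ has an open neighbourhood $O$ with $O^{-1}O\cap R\subset X$, and the map $(r,c)$ is injective on such a set. To check that $\lambda^x(F)$ is defined and continuous in $x$, we may assume that $F\ge0$ has compact support in $O$. Let $\widetilde F(x,g)$ be the sum in the formula. It has at most one non-zero term. For $t>0$, the set $\{\widetilde F\ge t\}=(r,c)(\{F\ge t\})$ is compact. So $\widetilde F$ is bounded and upper semicontinuous, with compact support.

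Let $x_k\to x$. We claim that $\widetilde F(x_k,g)\to\widetilde F(x,g)$ for almost every $g$. If $\widetilde F(x,g)=0$, this follows from upper semicontinuity. Otherwise $g=c(\gamma)$ with $\gamma\in\cG^x\cap\supp F$. Suppose first that $\gamma=\eta a$ with $\eta\in\cG^x$ and $a\in\Int(P)$. Choose $\eta_k\to\eta$ with $r(\eta_k)=x_k$. Then $a_k=c(\eta_k)^{-1}g$ tends to $a$, so it eventually lies in $P$. The elements $\eta_ka_k$ have range $x_k$, satisfy $c(\eta_ka_k)=g$, and converge to $\gamma$. Hence
\[
\widetilde F(x_k,g)=F(\eta_ka_k)\longrightarrow F(\gamma)=\widetilde F(x,g).
\]
The remaining $g$ lie in $c(C)$, where $C=(\cG^x\cap\supp F)\setminus\cG^x\Int(P)$. This is a Borel set, since $\cG^x\Int(P)$ is $\sigma$-compact and $c$ embeds the compact set $\cG^x\cap\supp F$ in $G$. Choose a neighbourhood $V$ of $e$ with $(\supp F)(V\cap P)\subset O$. Suppose that $c(\gamma')=c(\gamma)p$ with $\gamma,\gamma'\in C$ and $p\in V\cap\Int(P)$. Injectivity on $O$ gives $\gamma'=\gamma p$, contrary to $\gamma'\in C$. So $c(C)$ is null by Lemma \ref{null}, and the claim is proved. Dominated convergence now gives continuity.

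Invariance follows from the left invariance of $\mu$. If $F\ge0$ and $F(\gamma)>0$, then $F(\gamma a)>0$ for all $a$ in a non-empty open subset of $\Int(P)$. Hence $\lambda^{r(\gamma)}(F)>0$. \hfill $\Box$

\medskip
For an injective Ore action, $\lambda^x$ is the restriction of $\mu$ to $Q_x$. So the theorem contains the equivalence of conditions (1), (2) and (5) of \cite[Theorem 4.3]{RS}. For discrete $P$ it gives the counting measures of \cite{Dea,ER}.

We next show that the density assumption in Theorem \ref{main}(5) is optimal, even for injective actions on compact spaces. The closed subsets of $G$ form a compact metrizable space in the Fell topology, and $G$ acts continuously on it by right translation. The \emph{order compactification} $\Omega$ of $P$ is the closure of $\{P^{-1}a:a\in P\}$ in this space. It is invariant under $P$.

\begin{ppsn}\label{order}
Suppose that $\Int(P)\neq\emptyset$. Then $\Omega\rtimes P$ has a Haar system. It has one with $c_*\lambda^x$ absolutely continuous with respect to $\mu$ for all $x$ if and only if $\Int(P)$ is dense in $P$.
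\end{ppsn}
\textit{Proof.} Here $R=\Omega$, and every $A\in\Omega$ contains $e$. As in \cite[Proposition 5.1]{RS}, $g\in A\in\Omega$ implies $Ag^{-1}\in\Omega$. Indeed, if $A=\lim P^{-1}a_k$, then $g=\lim b_k^{-1}a_k$ for some $b_k\in P$, and $Ag^{-1}=\lim P^{-1}b_k$. Now let $A_k\to Aa$ in $\Omega$, with $A\in\Omega$ and $a\in\Int(P)$. Since $a\in Aa$, there are $g_k\in A_k$ with $g_k\to a$. Then $A_kg_k^{-1}$ lies in $\Omega$ and tends to $A$. So the action map is open, and Theorem \ref{explicit} gives a Haar system.

If $\Int(P)$ is dense in $P$, apply Proposition \ref{ac}. Conversely, let $x=P^{-1}$. If $P^{-1}g\in\Omega$, then $e\in P^{-1}g$, so $g\in P$. Thus $Q_x=P$. If $c_*\lambda^x$ is absolutely continuous, (H1) gives $\mu(P\cap V)>0$ for every neighbourhood $V$ of $e$. By the Steinhaus--Weil theorem, the subset $(P\cap V)^2$ of $P\cap V^2$ has non-empty interior. So $e$ lies in the closure of $\Int(P)$. Since $a\Int(P)\subset\Int(P)$, the same holds for every $a\in P$. \hfill $\Box$

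\medskip
For instance, the Wiener-Hopf groupoid of $P=\{0\}\cup[1,\infty)\subset\mathbb R$ has a Haar system, but no absolutely continuous one.

\section{Examples}

Theorem \ref{main} concerns the natural topology of $\cG$. Before giving examples, we show that a change of topology can help only on a small set. Call a topology on $\cG$ \emph{admissible} if it is a second countable locally compact Hausdorff groupoid topology with open range map, and the inclusions $D\to\cG\to\cT$ are continuous.

\begin{ppsn}\label{other}
Consider an Ore action such that $\cG$ has an admissible topology $\tau$. Then the points at which a delay exists are dense in $X$. If every orbit $xP$ is dense, then $\tau$ is the topology of Section 2.
\end{ppsn}
\textit{Proof.} Let $M$ be the set of elements with a bounded $\tau$-neighbourhood. It is $\tau$-open and symmetric. Since $r$ is open, so is the multiplication, and hence $MM\subset M$. Let $U\subset X$ be open and non-empty. The sets $B_n$ are $\tau$-compact, so Baire's theorem gives a non-empty bounded $\tau$-open set $O\subset r^{-1}(U)$. Then $r(O)\subset OO^{-1}\subset M$. Thus $M\cap X$ is open and dense in $X$. A bounded $\tau$-neighbourhood of $x\in M\cap X$ is also a neighbourhood for our topology, by Remark \ref{compare}. It lies in some $\cG_d$, and this $d$ is a delay at $x$.

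If $xa\in M$, then $(x,a)\in M$, because $\gamma\mapsto(r(\gamma),a)^{-1}\gamma$ is $\tau$-continuous and sends $(x,a)$ to $xa$. It follows that $x=(x,a)(x,a)^{-1}\in M$. So if all orbits are dense, we get first $X\subset M$, then $D\subset M$, and finally $M=\cG$. Now apply Remark \ref{compare}. \hfill $\Box$

\begin{xmpl}\rm
Openness of the action map is not sufficient. Let $\mathbb N$ act on $X=[0,1]^{\mathbb N}$ by the shift $T(x_0,x_1,\dots)=(x_1,x_2,\dots)$, which is open and surjective. Given $x$ and $d$, a small change in the coordinate $x_d$ alters $T^dx$ but not $T^{d+1}x$. So there is no delay at any point. Hence $X\rtimes\mathbb N$ has no Haar system, and it has no admissible topology at all. Thus (D2) does not imply (D1). The injective action at the end of \cite[Section 4]{RS} shows that (D1) does not imply (D2).
\end{xmpl}

\begin{xmpl}\rm
Openness of the action map is not necessary. Let $T$ be a surjective local homeomorphism of a compact metric space $\Sigma$ which is not injective. Let $X$ be the quotient of $\Sigma\times[0,\infty)$ by $(\omega,u+1)\sim(T\omega,u)$. The semigroup $P=[0,\infty)$ acts by the suspension semiflow $[\omega,u]+t=[\omega,u+t]$. Call $[\omega,u]$ regular if $u\notin\mathbb Z$. The regular points form the open set $\Sigma\times(0,1)$. If $x$ and $x+t$ are regular, the time $t$ map is a local homeomorphism at $x$.

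Every $d>0$ is a delay at every $x$. Indeed, given $a$, choose $0<d'\le d$ and $a'\ge\max(a,d')$ with $x+d'$ and $x+a'$ regular. The time $a'-d'$ map is injective near $x+d'$. So for $y,z$ near $x$, the equality $y+a=z+a$ implies $y+d'=z+d'$, and hence $y+d=z+d$.

To check (D2) at $x=[\omega,u]$ and $a>0$, choose $d$ with $x+a+d$ regular. The map $(\omega',t)\mapsto[\omega',u+t+d]$ is a local homeomorphism at $(\omega,a)$. So $U+V+d$ is a neighbourhood of $x+a+d$, and its inverse image under the time $d$ map is a neighbourhood of $x+a$. By Theorem \ref{main}, $X\rtimes P$ is locally compact and has a Haar system, which can be taken absolutely continuous over $\mathbb R$.

However, let $\omega\ne\omega'$ satisfy $T\omega=T\omega'$, and put $x=[\omega,\frac12]$. The points $[\omega',1-\epsilon]$ tend to $x+\frac12$. They do not lie in $U+V$ when $U$ and $V$ are small neighbourhoods of $x$ and $\frac12$. So the action map is not open.
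\end{xmpl}

\begin{xmpl}\rm
Let $T$ be a continuous surjection of a compact metric space $X$ which satisfies Wieler's axioms \cite{Wie}. This means that there are $\beta>0$, $m\ge1$ and $0<\theta<1$ such that, with $S=T^m$ and $B(x,\epsilon)$ the closed ball,
\begin{align*}
\dist(Sx,Sy)&\le\theta^m\dist(S^2x,S^2y)&&\text{if }\dist(x,y)\le\beta,\\
S\big(B(Sx,\epsilon)\big)&\subset S^2\big(B(x,\theta\epsilon)\big)&&\text{if }0<\epsilon\le\beta.
\end{align*}
Fix $n\ge1$. If $x$ and $y$ are close enough and $S^nx=S^ny$, repeated use of the first axiom gives $Sx=Sy$. So $m$ is a delay everywhere. The second axiom gives (D2) for $a=d=m$. By Remark \ref{generators} and Theorem \ref{main}, $X\rtimes\mathbb N$ is locally compact and has a Haar system. Such maps need be neither open nor locally injective \cite[Example 3]{Wie}.
\end{xmpl}

\begin{xmpl}\rm
Let $P\subset SL_2(\mathbb R)$ consist of the matrices with non-negative entries. It is not an Ore semigroup: $aP\cap bP=\emptyset$ when the cones spanned by the columns of $a$ and of $b$ meet only at $0$. Let $X$ be the arc of the projective line formed by the non-negative row vectors. The action of $P$ is the restriction of a transitive action of $G$, so $R=X$ and the action map $X\times\Int(P)\to X$ is open. By Theorem \ref{explicit}, the measures $\mu|_{Q_x}$ form a Haar system.
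\end{xmpl}

\begin{xmpl}\rm
The density statement in Proposition \ref{other} cannot be improved to the existence of a delay at every point. Let $X$ be the one-point compactification of the set of finite words in two letters. Let $T$ delete the last letter, and fix the empty word and $\infty$. There is no delay at $\infty$. The groupoid consists of the triples $(\infty,k,\infty)$ and $(u,k,v)$, where $k\in\mathbb Z$ and $u,v$ are words. Declare the latter to be isolated, and take the sets
\[
\{(\infty,k,\infty)\}\cup\{(u,k,v):\ |u|-|v|=k,\ |u|\ge n\},\qquad n\ge1,
\]
as basic neighbourhoods of $(\infty,k,\infty)$. This topology is admissible and strictly coarser than the natural one. It has a Haar system, with mass $2^{-|v|}$ at $(u,k,v)$ and mass $1$ at $(\infty,k,\infty)$. We do not know a criterion for the existence of some admissible topology when the orbits are not dense.
\end{xmpl}

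\end{document}
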